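\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\glue}[1]{\mathsf{#1}}
\newcommand{\bond}[1]{\;\overset{#1}{\rule[0.5ex]{1.8em}{0.4pt}}\;}

\begin{document}

\title{A Short Proof of Fuel Efficient Computation\\ in Passive Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schweller and Sherman showed that two-handed tile self-assembly with negative, diagonal glues can simulate any Turing machine while consuming a constant number of tiles per step. In this paper we give a short proof of their theorem. The construction has only one kind of reaction: a gadget lands on the tape carrying a new state and symbol, and falls off carrying the old ones. The same reaction extends the tape, and there are no helper tiles. Two short lemmas account for every possible detachment and attachment, including those involving garbage. For a machine with states $Q$ and alphabet $\Gamma$ we use at most $12|\Gamma||Q|$ gadgets of at most $16$ tiles each, at most $48$ tiles of fuel per step, and space linear in that of the machine.
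\end{abstract}

\section{Introduction}

A self-assembly system is \emph{passive} if its particles never change: they can only stick together and come apart. Passive square tiles are computationally universal~\cite{Winfree}, but the classical simulation builds a fresh copy of the tape for every step of the machine. A simulation is \emph{fuel efficient} if a step consumes only a constant number of tiles. Schweller and Sherman~\cite[Theorem 5.1]{SS} showed that this is possible when some glues repel, even if only equal glues interact.

In their construction a gadget binds to the tape and then directs a series of further events. A helper tile pries off the old data, new data tiles attach, another helper detects their arrival, and a last helper pries off the gadget. One such exchange has nine stages, and a machine step chains two exchanges. Further gadgets, with their own helpers, extend the tape to the left and to the right. Every intermediate assembly has to be checked for unwanted attachments and weak cuts, and part of this checking is left to the reader.

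We replace all of this by one attachment followed by one detachment. Our gadget arrives already holding the new data tiles, with strength $4$. The tape holds any data tile with strength $5$, and the gadget grips the old data tiles with strength $6$. So when repulsion drives the gadget off, the new tiles stay and the old tiles leave. There is only one kind of unstable assembly, and four disjoint paths show that it has only one weak cut. The same repulsion keeps wrong gadgets and garbage off the tape.

The data tiles are exchanged one symbol at a time, so each instruction needs only a constant number of gadgets. This gives the bound $O(|\Gamma||Q|)$ of the theorem directly, whereas the construction as written in~\cite{SS} uses $|\Gamma|$ gadgets per instruction.

\subsection{Related Work}

The model, the theorem and the general architecture are due to Schweller and Sherman~\cite{SS}. In particular, we keep their idea of removable data tiles on a track, read from above by a rigid gadget that a negative glue later expels. Computing by repulsion and detachment goes back to Reif, Sahu and Yin~\cite{RSY} and to Doty, Kari and Masson~\cite{DKM}, who gave space-bounded simulations. Padilla et al.~\cite{Padilla} achieved constant fuel with active, signal-passing tiles. Negative glue gadgets were later applied to shape replication~\cite{Chalk} and to shape building~\cite{LSW}; the latter work uses the machine of~\cite{SS} as a component. We are not aware of an earlier simplification of that machine.

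One reagent per rule, which removes the old state and symbol and installs the new ones, is the picture behind Bennett's hypothetical enzymatic Turing machine~\cite{Bennett}. One-step replacement is also the primitive operation in the tile displacement model of Winfree and Qian~\cite{WQ}. What we add is a direct realization of such an exchange with static glues, together with its analysis. Writing a Turing machine as word rewriting rules is classical~\cite{Post}. The proof uses no result from these papers.

\paragraph{Paper layout.} Section~\ref{sec:definitions} recalls the model. Section~\ref{sec:rewriting} builds and verifies a gadget for a simple kind of rewriting rule. Section~\ref{sec:turing} expresses a Turing machine by such rules and deduces the theorem.

\section{Definitions and Model}\label{sec:definitions}

The definitions are those of~\cite{SS}.

\subsection{Tile Self-Assembly Model}

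\paragraph{Tiles and Assemblies.} A \emph{tile} is a unit square that may be translated but not rotated. It has at most one glue at the center of each face, and it may carry a label. Each glue type has a rational strength, possibly negative. An \emph{assembly} is a set of non-overlapping tiles. Two coincident glues of the same type form a \emph{bond} of that type's strength. Glues of different types do not interact, that is, the glue function is \emph{diagonal}. A \emph{cut} is a partition of an assembly into two nonempty parts, and its \emph{weight} is the total strength of the bonds between them.

\paragraph{Breaking and Combining.} An assembly is \emph{breakable} into the two parts of any cut of weight less than $1$, and it is \emph{stable} if it has no such cut. Two assemblies, stable or not, are \emph{combinable} into their union if they are translated so that they do not overlap and the bonds between them total at least $1$.

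\paragraph{Producible Assemblies.} An \emph{initial assembly set} $T$ is a set of stable assemblies. Its closure under breaking and combining is the set $\texttt{PROD}_T$ of \emph{producible} assemblies.

\subsection{Additional Definitions}

\paragraph{Assembly Sequences.} An \emph{assembly sequence} is a list $S=\langle A_1,\dots,A_k\rangle$ of producible assemblies in which each $A_{i+1}$ is either a combination of $A_i$ with a producible assembly or one part of a break of $A_i$. It is \emph{nascent} if $A_1\in T$, and \emph{$\ell$-focused} if every $A_i$ contains a tile labeled $\ell$. For a partial function $f$ on $\texttt{PROD}_T$, let $f'(S)$ list, in order, those values $f(A_i)$ that are defined.

\paragraph{Graph Walking.} The set $T$ \emph{walks} a directed graph $G=(V,E)$ from $s\in V$ if some partial function $f:\texttt{PROD}_T\to V$ has the following properties.
\begin{enumerate}
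\item If $S$ is nascent and $\ell$-focused, then $f'(S)$ is a walk from $s$.
\item Every walk from $s$ equals $f'(S)$ for some nascent, $\ell$-focused $S$.
\item If $(u,v)\in E$, then every $\ell$-focused $S$ with $f'(S)=\langle u\rangle$ is a prefix of an $\ell$-focused $S'$ with $f'(S')=\langle u,v\rangle$.
\end{enumerate}

\paragraph{Fuel Efficiency.} Let $\mathit{fuel}(S)=\sum_i\max(0,|A_{i+1}|-|A_i|)$. A set $T$ that walks $G$ is \emph{fuel efficient} if $\mathit{fuel}(S)/|f'(S)|=O(1)$ over all nascent, $\ell$-focused $S$.

\section{Word Rewriting}\label{sec:rewriting}

Fix disjoint finite sets $\Gamma$ of \emph{symbols} and $P$ of \emph{states}, and a blank $b\in\Gamma$. A \emph{word} is a string $u\,p\,v$, where $p\in P$ and $u,v$ are nonempty strings of symbols. A \emph{rule} carries the state across one symbol and rewrites both:
\[
p\,a\to a'\,p' \quad\text{(a right rule)}\qquad\text{or}\qquad a\,p\to p'\,a'\quad\text{(a left rule)}.
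\]
If applying a rule leaves the state at an end of the string, that end is \emph{padded} with one $b$, so that the result is again a word. Below, each word with $k$ symbols is represented by certain stable assemblies of $6k$ tiles, called its \emph{tapes}.

\begin{theorem}\label{thm:rewriting}
For any set $\mathcal R$ of rules there are $4|\mathcal R|$ stable \emph{gadgets}, each of at most $16$ tiles, with the following property. If $T$ consists of the gadgets and one tape, then every combination or break of producible assemblies is one of the two steps of a reaction
\begin{equation}\label{eq:reaction}
\text{tape of } w\;+\;\text{gadget}\;\longrightarrow\;\text{complex}\;\longrightarrow\;\text{tape of } w'\;+\;\text{junk},
\end{equation}
where a rule of $\mathcal R$ turns $w$ into $w'$. Each tape of $w$ has exactly one such reaction for each rule that applies to $w$.
\end{theorem}

We first describe the four kinds of assemblies in~\eqref{eq:reaction}, which are drawn in Figure~\ref{fig:reaction}, and then prove the theorem.

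\subsection{Template Assembly Set}

\begin{figure}[htp]
\centering
\begin{minipage}{0.7\textwidth}
\small
\begin{verbatim}
column    -4 -3 -2 -1  0  1  2  3  4  5  6  7  8  9

gadget                 K  K  K  K  K  K
                          K     a' K  p'

old tape      c        p     a              d
           C  C  C  C  J  C  C  C  C  J  C  C  C  C
---------------------------------------------------
                       K  K  K  K  K  K
complex       c        p  K  a  a' K  p'    d
           C  C  C  C  J  C  C  C  C  J  C  C  C  C
---------------------------------------------------
junk                   K  K  K  K  K  K
                       p  K  a     K

new tape      c                 a'    p'    d
           C  C  C  C  J  C  C  C  C  J  C  C  C  C
\end{verbatim}
\end{minipage}
\caption{The rule $p\,a\to a'\,p'$ turns $c\,p\,a\,d$ into $c\,a'\,p'\,d$. Tiles of cells, joints and the cap are marked \texttt{C}, \texttt{J} and \texttt{K}; the others are tokens. If the old tape ends at column $4$, an extending gadget supplies the missing tiles of the same complex, with $d=b$.}
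\label{fig:reaction}
\end{figure}

\paragraph{Glues.} We draw all assemblies in rows $0,1,2$ of the grid, up to horizontal shifts by multiples of $5$. The \emph{type} of a glue consists of a name together with the position of its face modulo these shifts. Two assemblies can therefore bond only when their rows agree and their columns agree modulo $5$. The strength depends only on the name:
\[
\begin{array}{l|c|c|c|c|c|c}
\text{name} & \glue h & \glue m & \text{each } x\in\Gamma\cup P & \glue t & \glue n & \glue z\\ \hline
\text{purpose} & \text{hold} & \text{mount} & \text{read} & \text{track} & \text{repel} & \text{internal}\\ \hline
\text{strength} & 4 & 5 & 6 & 6 & -9 & 19
\end{array}
\]

\paragraph{Blocks.} Assemblies are made of four kinds of \emph{blocks}. Adjacent tiles within a block are bonded by $\glue z$. All other glues are listed here.
\begin{itemize}
\item A \emph{cell} occupies columns $1,2,3,4$ of row $0$. Its north glues are $\glue n,\glue m,\glue m,\glue n$, and it has $\glue t$ at its west and east ends.
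\item A \emph{joint} is one tile in column $0$ of row $0$. It has $\glue m$ on the north and $\glue t$ on the west and east.
\item A \emph{token} for $x$ is one tile in row $1$. It lies in column $0$ if $x$ is a state, and in column $2$ or $3$ if $x$ is a symbol. It has $x$ on the north, $\glue m$ on the south, and $\glue h$ on each side that borders a column congruent to $1$ or $4$ modulo $5$.
\item A \emph{cap} consists of a \emph{bar} in columns $0,\dots,5$ of row $2$ and two \emph{legs} in columns $1$ and $4$ of row $1$. Each leg has $\glue n$ on the south. Columns $0,2,3,5$ of row $1$ are the cap's \emph{slots}, and each slot borders exactly one leg. A slot either \emph{reads $x$}, meaning that the bar has glue $x$ facing it, or \emph{holds}, meaning that the leg has glue $\glue h$ facing it.
\end{itemize}

\paragraph{Tapes.} A \emph{tape} of $u\,p\,v$ is a row of cells, one for each symbol of $uv$, with a joint between each two consecutive cells. Each cell carries the token of its symbol on either one of its two $\glue m$ glues. The joint between $u$ and $v$ carries the token $p$. With $k$ symbols this makes $4k+(k-1)+k+1=6k$ tiles.

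\paragraph{Gadgets.} An \emph{ordinary gadget} for $p\,a\to a'\,p'$ is a cap with two tokens. Slot $0$ reads $p$, and slot $5$ holds a token $p'$. One of the slots $2,3$ reads $a$, and the other holds a token $a'$. For a left rule, interchange slots $0$ and $5$. An \emph{extending gadget} is an ordinary gadget together with a joint under $p'$, a cell on the far side of that joint, and a token $b$ on the western $\glue m$ of that cell. So each rule has two ordinary gadgets of $10$ tiles and two extending gadgets of $16$ tiles.

\paragraph{Complexes and Junk.} Suppose a rule applies to the word of a tape. Exactly one of its four gadgets \emph{matches} the tape, in the sense that its reading slots line up with the tokens $p$ and $a$ to be replaced, and it is extending if and only if padding is required. Placing this gadget with its reading slots on these tokens gives a \emph{complex}. Nothing overlaps: the cap avoids all token positions, the tape has no second state token and no second token on this cell, and any extension lies beyond the end of the tape. The cap together with the two old tokens $p$ and $a$, taken as an assembly on its own, is called \emph{junk}.

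\subsection{Correctness}

\subsubsection{Correct Gadget Removal}

\begin{lemma}\label{lem:break}
Tapes, gadgets and junk are stable. A complex has exactly one cut of weight less than $1$, and its parts are junk and a tape of the rewritten word.
\end{lemma}

\begin{proof}
All four kinds of assemblies are connected by their positive bonds, each of strength at least $4$. Only a complex has negative bonds, so the other three kinds are stable.

A complex has two negative bonds, totaling $-18$. Both join the cap $K$ to the cell $C$ under its legs. A cut of weight less than $1$ thus crosses positive bonds of total strength at most $18$, so it splits no block. It must cross a negative bond, so it separates $K$ from $C$. It therefore crosses each of the following four paths, which have no bond in common:
\[
\begin{array}{ll}
K\bond{6}a\bond{\mathbf 5}C,\qquad\qquad & K\bond{6}p\bond{\mathbf 5}\text{joint}\bond{6}C,\\[1.5ex]
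K\bond{\mathbf 4}a'\bond{5}C, & K\bond{\mathbf 4}p'\bond{5}\text{joint}\bond{6}C.
\end{array}
\]
Each path has a unique weakest bond, shown in bold, and these already total $18$. Hence the cut crosses these four positive bonds and no others. Deleting them from the graph of positive bonds leaves exactly two components: the junk formed by $K,p,a$, and a tape of the rewritten word. This determines the cut, and its weight is indeed $18-18=0$.
\end{proof}

\subsubsection{Correct Gadget Attachment}

\begin{lemma}\label{lem:combine}
Among tapes, gadgets, complexes and junk, the possible combinations are exactly those of a tape and a matching gadget into their complex.
\end{lemma}

\begin{proof}
Call the following glues \emph{plugs}: the glues of a cap other than $\glue z$, the $\glue m$ of a token, and the two $\glue t$ glues of a joint. Every bond between different blocks uses exactly one plug. In a tape or a complex, all plugs are already bonded. In a gadget or junk, the free plugs are the two $\glue n$ glues and four positive glues, all facing positions below the bar:
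\[
\begin{array}{l|l|l}
 & \text{free positive plugs} & \text{strengths}\\ \hline
\text{ordinary gadget} & \text{two read glues, $\glue m$ of $a'$, $\glue m$ of $p'$} & 6,6,5,5\\
\text{extending gadget} & \text{two read glues, $\glue m$ of $a'$, $\glue t$ of the joint} & 6,6,5,6\\
\text{junk} & \text{two $\glue h$ glues, $\glue m$ of $a$, $\glue m$ of $p$} & 4,4,5,5
\end{array}
\]
A matching gadget bonds to its tape with all six free plugs. The total is $22-18$ or $23-18$, so the two are combinable.

Conversely, suppose $A$ and $B$ combine. Some positive bond joins them, and we may assume that its plug belongs to $A$. Then $A$ is a gadget or junk. Place its bar in columns $0,\dots,5$, so that $B$ has a tile in one of these columns.

If $B$ were also a gadget or junk, with its bar in columns $5i,\dots,5i+5$, then all its tiles would lie in columns $5i-4,\dots,5i+9$. This forces $|i|\le 1$, and the two bars would overlap. So $B$ is a tape or a complex, and every bond between $A$ and $B$ uses a plug of $A$.

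Row $0$ of $B$ is an unbroken run that covers all columns of $B$ and begins and ends with a whole cell. It meets columns $0,\dots,5$, so it contains the cell in columns $1,\dots,4$. Both legs of $A$ bond to this cell, contributing $-18$. Any three of the positive plugs of $A$ total at most $18$, and so do all four if $A$ is junk. Hence $A$ is a gadget and all four are bonded.

In particular, $B$ has the tokens $p$ and $a$ in the reading slots of $A$. Both state tokens of a complex are covered by its own bar, so $B$ is a tape, and the rule of $A$ applies to its word. If $A$ is ordinary, then $B$ has a joint under $p'$, because the $\glue m$ of $p'$ is bonded. If $A$ is extending, then $B$ has no joint there, because $A$ has one. Thus $A$ is extending exactly when padding is required, and it matches $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rewriting}]
By the two lemmas, the family of tapes, gadgets, complexes and junk is closed under breaking and combining, and its events are exactly the steps of the reactions~\eqref{eq:reaction}. It contains $T$, so it contains $\texttt{PROD}_T$. Each applicable rule has exactly one matching gadget, and the resulting complex has exactly one break.
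\end{proof}

\section{Fuel Efficient Universal Computation}\label{sec:turing}

\paragraph{Turing Machine Simulation.} Let $M=\langle Q,\Gamma,b,\Sigma,\delta,q_0,F\rangle$ be a Turing machine on a two-way infinite tape, with $\delta$ undefined where $M$ halts. Fix an initial tape, given as a string $t$ of $n\ge1$ symbols that includes the initial head position and is surrounded by blanks. A \emph{status} consists of a state, the tape contents and a head position. The graph $G_M$ has the statuses as vertices and the steps of $M$ as edges. As in~\cite{SS}, $T$ is a \emph{fuel efficient simulation} of $M$ if it walks $G_M$ from the start status and is fuel efficient.

\begin{theorem}[Schweller and Sherman]\label{thm:turing}
Every Turing machine $M$ has a fuel efficient simulation by an initial assembly set $T$ of $O(|\Gamma||Q|)$ assemblies, each of size $O(1)$.

Specifically, $T$ consists of at most $12|\Gamma||Q|$ gadgets of at most $16$ tiles each, and one seed that spells the fixed initial tape in $6(n+1)$ tiles ($12$ for a blank tape). Every nascent, $\ell$-focused sequence $S$ satisfies $\mathit{fuel}(S)\le 48\,|f'(S)|$.
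\end{theorem}

\subsection{Template Rule Set}

Let $P$ contain three states $q,\dot q,\ddot q$ for each $q\in Q$. A word $u\,q\,v$ with undotted $q$ means that $M$ is in state $q$ and scans the first symbol of $v$. Dots count pending moves to the left. The rules are
\[
\begin{array}{ll}
q\,a\to a'\,r & \text{if } \delta(q,a)=(r,a',\mathrm{right}),\\[0.5ex]
q\,a\to a'\,\ddot r & \text{if } \delta(q,a)=(r,a',\mathrm{left}),\\[0.5ex]
c\,\ddot q\to\dot q\,c \quad\text{and}\quad c\,\dot q\to q\,c\qquad & \text{for all } q\in Q,\ c\in\Gamma.
\end{array}
\]
There are at most $3|\Gamma||Q|$ rules, and at most one applies to any word. A right step of $M$ takes one rule. A left step takes three:
\[
\cdots c\,q\,a\cdots\;\to\;\cdots c\,a'\,\ddot r\cdots\;\to\;\cdots c\,\dot r\,a'\cdots\;\to\;\cdots r\,c\,a'\cdots.
\]
Padding only makes a blank explicit. So the next undotted word after an undotted word describes the next status of $M$, and no rule applies if $M$ has halted.

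Let $T$ consist of the gadgets for these rules and a seed. The seed is a tape of the word obtained from $bt$ by inserting $q_0$ before the scanned symbol. One tile of the cell under that symbol is labeled $\ell$, and no other tile in $T$ is labeled.

\subsection{Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
The bounds on $T$ follow from Theorem~\ref{thm:rewriting}. Gadgets are unlabeled and junk contains no cell. So, by the same theorem, every producible tape and complex contains exactly one labeled tile, and no other producible assembly contains any. For a producible tape with an undotted state, let $f$ be the status that it spells, with the labeled cell at the initial head position. Leave $f$ undefined elsewhere.

At most one rule applies to any word, so each assembly of an $\ell$-focused sequence determines the next, up to translation. Tapes and complexes alternate, each reaction applies the next rule, and the sequence can be continued until $M$ halts. The successive values of $f$ are therefore successive statuses of $M$. A nascent, $\ell$-focused sequence must start at the seed, which gives condition~1. Continuing from the seed for any desired number of steps gives condition~2. If $S$ is $\ell$-focused with $f'(S)=\langle u\rangle$ and $(u,v)$ is an edge, then continuing $S$ to the next undotted tape gives $\langle u,v\rangle$, which is condition~3.

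Finally, an assembly grows only when a gadget attaches. After each value of $f$, at most three gadgets attach before the next value or the end of the sequence. Each has at most $16$ tiles, so $\mathit{fuel}(S)\le48\,|f'(S)|$.
\end{proof}

\subsection{Space Efficiency}

The simulation is also space efficient in the sense of~\cite{DKM}. Let $s$ be the length of the smallest interval containing $t$ and all head positions up to the end of the current step. The state in a word is always next to a visited position, and padding occurs only next to the state. So the word has at most $s+2$ symbols. A complex is a tape plus $10$ tiles of junk, so the labeled assembly has at most $6s+22$ tiles. Junk never reacts again.

Schweller and Sherman also outline a gadget that clips blank cells off the tape, and they remark without proof that $T$ can be made of single tiles. Neither refinement is part of their theorem, and we do not treat them here.

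\end{document}
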